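\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Berg}{\mathbf{B}^2_\alpha}
\newcommand{\Fock}{\mathcal{F}^2}
\newcommand{\Asym}{\mathcal{A}}

\title[A short proof of uniform stability]{A short proof of uniform stability for wavelet and Bergman concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of G\'omez, Kalaj, Melentijevi\'c and Ramos on the uniform stability of the Faber--Krahn inequality for Cauchy wavelets. We obtain the same dependence on the window and on the measure of the set, with absolute constant $46$. The proof makes no perturbative study of level sets. Instead, the concentration deficit of a holomorphic function $f$ is shown to control the deficit in the Carleman--Burbea inequality for $f^2$, which can be estimated from Taylor coefficients. The Fock and Hardy space versions follow in a few lines.
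\end{abstract}

\maketitle

\section{Introduction}

Let $H^2(\C_+)$ be the space of those $f\in L^2(\R)$ whose unitary Fourier transform vanishes on $(-\infty,0)$. For $\beta>0$, the \emph{Cauchy wavelet} $\psi_\beta\in H^2(\C_+)$ and its transform are defined by
\[
\widehat{\psi_\beta}(\xi)=c_\beta\,\xi^\beta e^{-\xi}\quad(\xi>0),\qquad
W_{\psi_\beta}f(z)=\langle f,\pi_z\psi_\beta\rangle_{L^2},
\]
where $z=x+iy\in\C_+$ and $\pi_z\psi(t)=y^{-1/2}\psi((t-x)/y)$. We fix $c_\beta>0$ by the condition $2\pi\int_0^\infty|\widehat{\psi_\beta}|^2\,d\xi/\xi=1$. Then $W_{\psi_\beta}$ is an isometry from $H^2(\C_+)$ into $L^2(\C_+,\nu)$, where $d\nu=y^{-2}dx\,dy$. The localization operators of this transform go back to Daubechies and Paul \cite{DP}.

Ramos and Tilli \cite{RT}, following the work of Nicola and Tilli \cite{NT} on the short-time Fourier transform, determined how much of the mass of $W_{\psi_\beta}f$ a set of measure $\nu(\Om)=s$ can carry. They showed that the \emph{deficit}
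\[
\eta(f;\Om,\beta)=1-\frac{\int_\Om|W_{\psi_\beta}f|^2\,d\nu}{\big(1-(1+\frac{s}{4\pi})^{-2\beta}\big)\|f\|_{L^2}^2}
\]
is nonnegative, and that it can vanish only if $\Om$ is a hyperbolic disc. Sharp stability was first obtained for the short-time Fourier transform, by G\'omez, Guerra, Ramos and Tilli \cite{GGRT}. The case of polynomials is due to Garc\'ia-Ferrero and Ortega-Cerd\`a \cite{GO}, and that of wavelets to G\'omez, Kalaj, Melentijevi\'c and Ramos \cite{GKMR}. Our purpose is to give a simpler proof of the main result of \cite{GKMR}.

To state it, we set, for $\alpha>-1$ and $s>0$,
\begin{gather*}
\theta_\alpha(s)=1-\Big(1+\frac s\pi\Big)^{-\alpha-1},\qquad
M_\alpha(s)=1+\frac{\alpha+2}{\alpha+1}\Big[\Big(1+\frac s\pi\Big)^{\alpha+1}-1\Big],\\
K(s,\alpha)=\frac{94\pi}{s}\bigg(\frac{\theta_\alpha(s)M_\alpha(s)(1+s/\pi)^{\alpha+3}}{(\alpha+1)(\alpha+2)}\bigg)^{1/2}.
\end{gather*}
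The \emph{asymmetry} $\Asym_{\C_+}(\Om)$ is the infimum of $\nu(\Om\triangle B)/\nu(\Om)$ over hyperbolic discs $B$ with $\nu(B)=\nu(\Om)$.

\begin{theorem}\label{thm:wavelet}
Let $\beta>0$, let $0\ne f\in H^2(\C_+)$, and let $\Om\subset\C_+$ have measure $\nu(\Om)=s\in(0,\infty)$. With $\phi_\beta=\psi_\beta/\|\psi_\beta\|_{L^2}$, we have
\[
\inf_{\substack{|c|=\|f\|_{L^2}\\ z\in\C_+}}\frac{\|f-c\,\pi_z\phi_\beta\|_{L^2}}{\|f\|_{L^2}}
\le46\Big(1+\frac{2\beta+1}{2\beta}\Big[\Big(1+\frac s{4\pi}\Big)^{2\beta}-1\Big]\Big)^{1/2}\eta(f;\Om,\beta)^{1/2}
\]
and $\Asym_{\C_+}(\Om)\le K(s/4,2\beta-1)\,\eta(f;\Om,\beta)^{1/2}$.
\end{theorem}

The proof takes place in the Bergman space $\Berg$ of holomorphic functions on the unit disc $\D$ for which $\|f\|_{\Berg}^2=\int_\D|f|^2(1-|z|^2)^\alpha\,dA$ is finite. Let $d\mu=(1-|z|^2)^{-2}dA$, and define $\Asym_\D$ as above with $\mu$ in place of $\nu$. For $\mu(\Om)=s$ and $\om\in\D$, put
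\[
\delta(f;\Om,\alpha)=1-\frac{\int_\Om|f|^2(1-|z|^2)^{\alpha+2}\,d\mu}{\theta_\alpha(s)\|f\|_{\Berg}^2},\qquad
\mathbf f_\om(z)=\sqrt{\frac{\alpha+1}{\pi}}\,\frac{(1-|\om|^2)^{\frac{\alpha+2}2}}{(1-\overline\om z)^{\alpha+2}}.
\]

\begin{theorem}\label{thm:bergman}
Let $\alpha>-1$, let $0\neq f\in\Berg$, and let $\Om\subset\D$ have measure $\mu(\Om)=s\in(0,\infty)$. Then
\begin{equation}\label{eq:function}
\inf_{\substack{|c|=\|f\|_{\Berg}\\ \om\in\D}}\frac{\|f-c\,\mathbf f_\om\|_{\Berg}}{\|f\|_{\Berg}}\le46\,M_\alpha(s)^{1/2}\,\delta(f;\Om,\alpha)^{1/2}
\end{equation}
and
\begin{equation}\label{eq:set}
\Asym_\D(\Om)\le K(s,\alpha)\,\delta(f;\Om,\alpha)^{1/2}.
\end{equation}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{GKMR}, with numerical constants that we have not tried to optimize. We have written out two normalizations that the statements require: the deficits are homogeneous in $f$, and the comparison wavelet has norm one. For sharpness we refer to \cite[Section~4]{GKMR}.

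The proof in \cite{GKMR} rests on an upper bound for the measure of the super-level sets of $u=|f|^2(1-|z|^2)^{\alpha+2}$, modelled on \cite[Lemma~2.1]{GGRT}. One shows that certain deformations of these sets are star-shaped and estimates two derivatives of their radii. Uniformity as $\alpha\to-1$ then needs a case analysis of the point where two rearrangements cross. The set estimate uses a transport map and treats small and large deficits separately. The same level-set technique underlies the related results in \cite{FNT,GO,Mel,NRT1}. Nicola, Riccardi and Tilli \cite{NRT2} avoid it for Wehrl-type entropies on finite-dimensional spaces of polynomials, by computing a Hessian. Their constant depends on a modulus of continuity of that Hessian, and uniformity in the space is not addressed.

We replace these steps by a study of the single number $\int u^2\,d\mu$. On the one hand, it is a multiple of a squared Bergman norm of $f^2$. Expanding $f$ at a maximum point of $u$ therefore shows that it drops quadratically as $f$ leaves the reproducing kernels (Lemma~\ref{lem:square}). On the other hand, the monotonicity behind the Ramos--Tilli inequality bounds this drop by the deficit, and $M_\alpha(s)$ comes out of one integration by parts (Lemma~\ref{lem:transfer}). Apart from textbook facts, the only result we use without proof is the hyperbolic isoperimetric inequality.

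Several ingredients come from earlier work. The inequality for $f^2$ is due to Carleman \cite{Car} and Burbea \cite{Bur}. Estimating a quartic functional by expanding around the closest extremal has a parallel in Harrow and Montanaro's analysis of the product test \cite{HM}. The monotone-ratio comparison in Lemma~\ref{lem:transfer} is used in \cite{GGRT,GKMR} at the crossing point, whereas we use it at every point. Stability for convex functionals of $u$, including $\int u^2\,d\mu$, is deduced \emph{from} concentration stability in \cite{FNT,Mel}, and we go in the opposite direction. Functions far from the extremals are handled by truncating at $\max u$, as in \cite{NRT2}. Finally, our derivation of \eqref{eq:set} from \eqref{eq:function} is a variant of an argument that Zelent \cite[Section~1.2]{Zel} gives for the spectral deficit in the Fock space.

The method also covers the two limiting cases treated in \cite{GKMR}. The first is the theorem of \cite{GGRT} for the Fock space $\Fock$ of entire functions with $\|F\|_{\Fock}^2=\int_\C|F|^2e^{-\pi|z|^2}dA<\infty$. We write $\Asym$ for the Euclidean asymmetry.

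\begin{theorem}\label{thm:fock}
Let $\|F\|_{\Fock}=1$, let $\Om\subset\C$ have area $s\in(0,\infty)$, and put $\delta=1-(1-e^{-s})^{-1}\int_\Om|F|^2e^{-\pi|z|^2}dA$. Then
\[
\inf_{|c|=1,\ \om\in\C}\big\|F-c\,e^{\pi\overline\om z-\pi|\om|^2/2}\big\|_{\Fock}\le46\,(e^s\delta)^{1/2},\qquad
\Asym(\Om)\le\frac{94}{s}\big(e^s(e^s-1)\,\delta\big)^{1/2}.
\]
\end{theorem}

The second, from \cite{GKMR}, concerns the Hardy space $H^2(\D)$, normed by the $\ell^2$ norm of the Taylor coefficients.

\begin{theorem}\label{thm:hardy}
Let $\|f\|_{H^2}=1$ and $\mu(\Om)=s\in(0,\infty)$. Put $\ell=\log(1+s/\pi)$ and $\delta=1-(\pi\ell)^{-1}\int_\Om|f|^2(1-|z|^2)^{-1}dA$. Then
\begin{gather*}
\inf_{|c|=1,\ \om\in\D}\Big\|f-c\,\frac{(1-|\om|^2)^{1/2}}{1-\overline\om z}\Big\|_{H^2}\le46\,\big((1+\ell)\,\delta\big)^{1/2},\\
\Asym_\D(\Om)\le94\Big(1+\frac\pi s\Big)\big(\ell(1+\ell)\,\delta\big)^{1/2}.
\end{gather*}
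\end{theorem}

Section~\ref{sec:prelim} collects known material and reduces Theorem~\ref{thm:wavelet} to Theorem~\ref{thm:bergman}, which is proved in Section~\ref{sec:proof}. Sections~\ref{sec:fock} and~\ref{sec:hardy} treat the limiting cases.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bergman spaces on the disc}\label{sub:bergman}
We use the notation
\[
k=\alpha+2>1,\qquad m=\mu/\pi .
\]
For $p>1$, define $w_n(p)=p(p+1)\cdots(p+n-1)/n!$, so that $\sum_n w_n(p)x^n=(1-x)^{-p}$. If $h=\sum_n b_nz^n$ is holomorphic in $\D$, integration in polar coordinates gives
\begin{equation}\label{eq:norm}
\|h\|_{(p)}^2:=(p-1)\int_\D|h|^2(1-|z|^2)^p\,dm=\sum_{n\ge0}\frac{|b_n|^2}{w_n(p)}.
\end{equation}
Since $\|\cdot\|_{(k)}^2=\frac{\alpha+1}{\pi}\|\cdot\|_{\Berg}^2$, we may use this norm in \eqref{eq:function}, provided we replace $\mathbf f_\om$ by the normalized reproducing kernel $\kappa_\om(z)=(1-|\om|^2)^{k/2}(1-\overline\om z)^{-k}$. For $h\in\Berg$ let
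\[
u_h(z)=|h(z)|^2(1-|z|^2)^k=|\langle h,\kappa_z\rangle_{(k)}|^2\le\|h\|_{(k)}^2 .
\]
By density of the polynomials, $u_h(z)\to0$ as $|z|\to1$, so $u_h$ attains its maximum. If $\|f\|_{(k)}=1$, expanding the square gives
\begin{equation}\label{eq:dist}
\inf_{|c|=1,\ \om\in\D}\|f-c\kappa_\om\|_{(k)}^2=2-2\sqrt{T},\qquad T:=\max_\D u_f .
\end{equation}
Finally, the map $\varphi_\om(z)=(\om-z)/(1-\overline\om z)$ preserves $m$ and sends hyperbolic discs to hyperbolic discs, and $\tilde f=\kappa_\om\cdot(f\circ\varphi_\om)$ satisfies $u_{\tilde f}=u_f\circ\varphi_\om$. Hence replacing $(f,\Om)$ by $(\tilde f,\varphi_\om^{-1}(\Om))$ changes none of the quantities in Theorem~\ref{thm:bergman}.

\subsection{From Theorem~\ref{thm:bergman} to Theorem~\ref{thm:wavelet}}
Take $\alpha=2\beta-1$, so that $k=2\beta+1$, and let $\|f\|_{L^2}=1$. Our choice of $c_\beta$ gives $\|\psi_\beta\|_{L^2}^2=\beta/(2\pi)$. By Plancherel's theorem, $\langle f,\pi_z\phi_\beta\rangle=y^{k/2}G(z)$, where $G(z)$ is a constant multiple of the holomorphic function $\int_0^\infty\widehat f(\xi)\xi^\beta e^{iz\xi}d\xi$. Put
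\[
\zeta=\frac{z-i}{z+i},\qquad F(\zeta)=\Big(\frac{1-iz}2\Big)^kG(z).
\]
Since $1-|\zeta|^2=4y/|1-iz|^2$ and $d\nu(z)=4\,d\mu(\zeta)$, we have
\[
u_F(\zeta)=|\langle f,\pi_z\phi_\beta\rangle|^2,\qquad
|W_{\psi_\beta}f(z)|^2\,d\nu(z)=(k-1)\,u_F(\zeta)\,dm(\zeta).
\]
The image $\Om'\subset\D$ of $\Om$ has $\mu(\Om')=s/4$ and the same asymmetry as $\Om$. The second identity gives $\|F\|_{(k)}=1$ and $\delta(F;\Om',\alpha)=\eta(f;\Om,\beta)$. By the first, the square of the infimum in Theorem~\ref{thm:wavelet} is $2-2\sqrt{\max u_F}$. In view of \eqref{eq:dist}, Theorem~\ref{thm:wavelet} follows from Theorem~\ref{thm:bergman} applied to $(F,\Om')$.

\subsection{Rearrangements and monotonicity}
Let $\|f\|_{(k)}=1$, $u=u_f$ and $\rho(t)=m(\{u>t\})$. The function $u$ is real-analytic and nonconstant, so its level sets are null. Thus $\rho$ is a decreasing bijection from $(0,T)$ onto $(0,\infty)$. Its inverse $u^*$ is the decreasing rearrangement of $u$ with respect to $m$.

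The disc $\{|z|<r\}$ has $m$-measure $r^2/(1-r^2)$. For $f=1$ we therefore obtain
\[
v(z)=(1-|z|^2)^k,\qquad v^*(x)=(1+x)^{-k}.
\]
By \eqref{eq:norm}, both $u^*$ and $v^*$ have integral $1/(k-1)$.

The next lemma is due to Ramos and Tilli \cite{RT} and to Kulikov \cite{Kul}, and is also the starting point of \cite{GKMR}. We include their proof for completeness.

\begin{lemma}\label{lem:monotone}
The ratio $u^*/v^*$ is nondecreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
By Sard's theorem, almost every $t\in(0,T)$ is a regular value of $u$. For such $t$, the set $\{u>t\}$ is relatively compact in $\D$ and has smooth boundary. On it, $\Delta\log u=-4k(1-|z|^2)^{-2}$. The divergence theorem and the coarea formula give
\[
\int_{\{u=t\}}|\nabla u|\,|dz|=4\pi kt\rho(t),\qquad
\int_{\{u=t\}}\frac{|dz|}{|\nabla u|(1-|z|^2)^2}=-\pi\rho'(t).
\]
The hyperbolic isoperimetric inequality (see \cite{Oss}) is the first inequality below, and Cauchy--Schwarz gives the second:
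\[
4\pi^2\rho(t)\big(1+\rho(t)\big)\le\Big(\int_{\{u=t\}}\frac{|dz|}{1-|z|^2}\Big)^2\le-4\pi^2kt\,\rho(t)\rho'(t).
\]
Hence the decreasing function $\log(1+\rho)$ has derivative at most $-1/(kt)$ almost everywhere. It follows that $t(1+\rho(t))^k$ is nonincreasing. Now put $t=u^*(x)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bergman}}\label{sec:proof}

Assume that $\|f\|_{(k)}=1$, and write
\[
\sigma=m(\Om)=s/\pi,\qquad \delta=\delta(f;\Om,\alpha),\qquad M=M_\alpha(s),\qquad \e=1-T .
\]
By Section~\ref{sub:bergman} we may suppose that $u$ attains its maximum at $0$. After multiplying $f$ by a unimodular constant, we have $f(0)=\sqrt T$. Then $0=\partial_zu(0)=\sqrt T f'(0)$, so that
\begin{equation}\label{eq:expansion}
f=\sqrt T+g,\qquad g(0)=g'(0)=0,\qquad\|g\|_{(k)}^2=\e .
\end{equation}

\subsection{Function stability}
We compare both $\e$ and $\delta$ with
\begin{equation}\label{eq:gamma}
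\gamma:=1-\|f^2\|_{(2k)}^2=(2k-1)\int_0^\infty\big((v^*)^2-(u^*)^2\big)\,dx .
\end{equation}
The equality holds because $\|f^2\|_{(2k)}^2=(2k-1)\int_\D u^2\,dm$ and $\int_0^\infty(v^*)^2dx=1/(2k-1)$.

\begin{lemma}\label{lem:square}
We have $\gamma\ge0$ and $\e\le6\gamma+169\e^3$.
\end{lemma}

\begin{proof}
Squaring the series for $(1-x)^{-k}$ gives $\sum_{i+j=n}w_i(k)w_j(k)=w_n(2k)$. For any $h=\sum b_nz^n\in\Berg$, Cauchy--Schwarz then yields the Carleman--Burbea inequality
\[
\|h^2\|_{(2k)}^2=\sum_n\frac{\big|\sum_{i+j=n}b_ib_j\big|^2}{w_n(2k)}\le\sum_{i,j}\frac{|b_i|^2|b_j|^2}{w_i(k)w_j(k)}=\|h\|_{(k)}^4 .
\]
In particular, $\gamma\ge0$ and $\|g^2\|_{(2k)}^2\le\e^2$. Moreover, for $n\ge2$,
\[
\frac{w_n(k)}{w_n(2k)}=\prod_{j=0}^{n-1}\frac{k+j}{2k+j}\le\frac12\cdot\frac{k+1}{2k+1}\le\frac13 ,
\]
so \eqref{eq:expansion} gives $\|g\|_{(2k)}^2\le\e/3$. Since $g$ and $g^2$ are orthogonal to the constants, and $(a+b)^2\le\frac54a^2+5b^2$, we find
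\[
1-\gamma=T^2+\|2\sqrt T g+g^2\|_{(2k)}^2\le(1-\e)^2+\tfrac53\e(1-\e)+5\e^2=1-\tfrac13\e+\tfrac{13}3\e^2 .
\]
Thus $2\e\le6\gamma+26\e^2$. It remains to use $26\e^2\le\e+169\e^3$.
\end{proof}

\begin{lemma}\label{lem:transfer}
We have $\delta\ge0$ and $\displaystyle k\int_0^\infty v^*(v^*-u^*)\,dx\le M\delta$.
\end{lemma}

\begin{proof}
Define
\[
P(x)=\int_0^xv^*,\qquad R(x)=\int_x^\infty v^*,\qquad D(x)=\int_0^x(v^*-u^*)=\int_x^\infty(u^*-v^*).
\]
With respect to the weight $v^*$, the quotient $D/P$ is the average of $1-u^*/v^*$ over $(0,x)$, and $D/R$ is the average of $u^*/v^*-1$ over $(x,\infty)$. By Lemma~\ref{lem:monotone}, $D/P$ is nonincreasing and $D/R$ is nondecreasing. Since $D/P\to0$ at infinity, $D\ge0$.

Now $P(\sigma)=\theta_\alpha(s)/(k-1)$, so $(1-\delta)P(\sigma)=\int_\Om u\,dm\le\int_0^\sigma u^*$. Therefore
\[
0\le D(\sigma)\le\delta P(\sigma).
\]
For $x\ge\sigma$, the monotonicity of $D/P$ gives $D(x)\le\delta P(x)$. For $x\le\sigma$, that of $D/R$ gives
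\[
D(x)\le\frac{R(0)}{R(\sigma)}D(\sigma)\le\delta L,\qquad
L:=\frac{R(0)P(\sigma)}{R(\sigma)}=\frac{(1+\sigma)^{k-1}-1}{k-1}.
\]
Hence $D\le\delta(P+L)$ everywhere. We integrate by parts, with no boundary terms, and use $(v^*)'<0$:
\[
\int_0^\infty v^*(v^*-u^*)=-\int_0^\infty D\,(v^*)'\le-\delta\int_0^\infty(P+L)(v^*)'=\delta\Big(\frac1{2k-1}+L\Big).
\]
The claim follows because $k\le2k-1$ and $M=1+kL$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:function}]
Since $u^*\le T$, the substitution $t=v^*(x)$ gives
\[
k\int_0^\infty(v^*-u^*)^2\,dx\ge k\int_0^\infty(v^*-T)_+^2\,dx=\int_T^1(t-T)^2\,t^{-1-1/k}\,dt\ge\frac{\e^3}3 .
\]
We integrate the identity $\big((v^*)^2-(u^*)^2\big)+(v^*-u^*)^2=2v^*(v^*-u^*)$. By \eqref{eq:gamma} and Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:key}
\frac\gamma2+\frac{\e^3}3\le2k\int_0^\infty v^*(v^*-u^*)\,dx\le2M\delta .
\end{equation}
Lemma~\ref{lem:square} now gives $\e\le507\,(\gamma/2+\e^3/3)\le1014\,M\delta$. Consequently
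\begin{equation}\label{eq:close}
\|f-1\|_{(k)}^2=2-2\sqrt T\le2\e\le46^2M\delta .
\end{equation}
As $\kappa_0=1$, this proves \eqref{eq:function}.
\end{proof}

\subsection{Set stability}

\begin{proof}[Proof of \eqref{eq:set}]
Write $\theta=\theta_\alpha(s)$ and consider the Hermitian quadratic form
\[
Q(h)=\theta\|h\|_{(k)}^2-(k-1)\int_\Om u_h\,dm=\theta\|h\|_{(k)}^2\,\delta(h;\Om,\alpha)
\]
on $\Berg$. Lemma~\ref{lem:transfer} shows that every deficit is nonnegative, so $0\le Q(h)\le\theta\|h\|_{(k)}^2$. In particular $Q^{1/2}$ is a seminorm. By \eqref{eq:close} and $M\ge1$,
\begin{equation}\label{eq:Q}
Q(1)^{1/2}\le Q(f)^{1/2}+Q(1-f)^{1/2}\le47\,(\theta M\delta)^{1/2}.
\end{equation}

Let $B$ be the disc centered at $0$ with $m(B)=\sigma$, and let $b=m(B\setminus\Om)=m(\Om\setminus B)$. Note that $(k-1)\int_Bv\,dm=\theta$. Since $v$ is radially decreasing, we may compare $B\setminus\Om$ and $\Om\setminus B$ with the annuli of measure $b$ just inside and just outside $\partial B$. This gives
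\[
\frac{Q(1)}{k-1}=\int_{B\setminus\Om}v\,dm-\int_{\Om\setminus B}v\,dm\ge\int_0^b\big(v^*(\sigma-t)-v^*(\sigma+t)\big)\,dt\ge\frac{k\,b^2}{(1+\sigma)^{k+1}} .
\]
In the last step, the integrand is at least $-2t\,(v^*)'(\sigma)$ because $-(v^*)'(x)=k(1+x)^{-k-1}$ is convex. Together with \eqref{eq:Q}, this yields
\[
\Asym_\D(\Om)\le\frac{2b}\sigma\le\frac{94}\sigma\Big(\frac{\theta M(1+\sigma)^{k+1}}{k(k-1)}\Big)^{1/2}\delta^{1/2}=K(s,\alpha)\,\delta^{1/2}.\qedhere
\]
\end{proof}

\begin{remark}
The kernel and the disc produced by the proof have the same center, a maximum point of $u$. Also, since $\theta\le(k-1)\sigma$, we have
\[
K(s,\alpha)\le94\,M^{1/2}(1+\sigma)^{(k+1)/2}(k\sigma)^{-1/2}.
\]
This is $O\big(M^{1/2}(1+\sigma)^k\big)$ when $k\sigma\ge1$ and $O\big((k\sigma)^{-1/2}\big)$ when $k\sigma\le1$. Up to an absolute factor, it is therefore no larger than the bound for $K$ recorded at the end of \cite[Section~3]{GKMR}.
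\end{remark}

\section{Proof of Theorem~\ref{thm:fock}}\label{sec:fock}

We repeat Section~\ref{sec:proof} with area as the measure, with Weyl translations in place of M\"obius maps, and with
\[
u=|F|^2e^{-\pi|z|^2},\qquad v^*(x)=e^{-x},\qquad
\|h\|_{(p)}^2=p\int_\C|h|^2e^{-p\pi|z|^2}dA,\qquad w_n(p)=\frac{(p\pi)^n}{n!},
\]
where $p\in\{1,2\}$ plays the role of $p\in\{k,2k\}$.

In the proof of Lemma~\ref{lem:monotone}, the identity $\Delta\log u=-4\pi$ and the Euclidean isoperimetric inequality give $-t\rho'(t)\ge1$. So $u^*/v^*$ is again nondecreasing, as in \cite{NT}. Lemma~\ref{lem:square} holds for $\gamma=1-\|F^2\|_{(2)}^2=2\int((v^*)^2-(u^*)^2)$, because $\sum_{i+j=n}w_i(1)w_j(1)=w_n(2)$ and $w_n(1)/w_n(2)=2^{-n}\le1/3$ for $n\ge2$. In Lemma~\ref{lem:transfer} we get $L=e^s-1$, and hence $\int v^*(v^*-u^*)\le(\frac12+L)\delta\le e^s\delta$. Finally, $\int(v^*-T)_+^2=\int_T^1(t-T)^2\,dt/t\ge\e^3/3$.

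Thus $\gamma/2+\e^3/3\le2e^s\delta$, and \eqref{eq:close} holds with $M=e^s$. For the set, use the form $Q(h)=(1-e^{-s})\|h\|_{\Fock}^2-\int_\Om|h|^2e^{-\pi|z|^2}dA$. The same argument gives $e^{-s}b^2\le Q(1)\le47^2(e^s-1)\delta$. \qed

\section{Proof of Theorem~\ref{thm:hardy}}\label{sec:hardy}

Apply Theorem~\ref{thm:bergman} to the fixed function $f$ and let $k\downarrow1$. Then $w_n(k)\downarrow1$, so $\|f\|_{(k)}\to1$. Also $|f|^2(1-|z|^2)^k$ increases to $u_1:=|f|^2(1-|z|^2)$, so its supremum and its integral over $\Om$ converge to those of $u_1$.

Since $\theta_\alpha(s)/(\alpha+1)\to\ell$, we obtain
\[
\delta(f;\Om,\alpha)\to\delta,\qquad M_\alpha(s)\to1+\ell,\qquad K(s,\alpha)\to94\Big(1+\frac\pi s\Big)\big(\ell(1+\ell)\big)^{1/2}.
\]
By \eqref{eq:dist}, the square of the left-hand side of \eqref{eq:function} tends to $2-2\sqrt{\sup u_1}$. By the reproducing formula in $H^2(\D)$, this is the square of the infimum in Theorem~\ref{thm:hardy}. \qed

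\begin{thebibliography}{99}

\bibitem{Bur} J. Burbea, Sharp inequalities for holomorphic functions, Illinois J. Math. \textbf{31} (1987), 248--264.

\bibitem{Car} T. Carleman, Zur Theorie der Minimalfl\"achen, Math. Z. \textbf{9} (1921), 154--160.

\bibitem{DP} I. Daubechies and T. Paul, Time-frequency localisation operators---a geometric phase space approach: II. The use of dilations, Inverse Problems \textbf{4} (1988), 661--680.

\bibitem{FNT} R. L. Frank, F. Nicola and P. Tilli, The generalized Wehrl entropy bound in quantitative form, arXiv:2307.14089.

\bibitem{GO} M. \'A. Garc\'ia-Ferrero and J. Ortega-Cerd\`a, Stability of the concentration inequality on polynomials, arXiv:2408.07424.

\bibitem{GGRT} J. G\'omez, A. Guerra, J. P. G. Ramos and P. Tilli, Stability of the Faber--Krahn inequality for the short-time Fourier transform, Invent. Math. \textbf{236} (2024), 779--836.

\bibitem{GKMR} J. G\'omez, D. Kalaj, P. Melentijevi\'c and J. P. G. Ramos, Uniform stability of concentration inequalities and applications, arXiv:2411.16010.

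\bibitem{HM} A. W. Harrow and A. Montanaro, Testing product states, quantum Merlin--Arthur games and tensor optimization, J. ACM \textbf{60} (2013), Art.~3.

\bibitem{Kul} A. Kulikov, Functionals with extrema at reproducing kernels, Geom. Funct. Anal. \textbf{32} (2022), 938--949.

\bibitem{Mel} P. Melentijevi\'c, Sharp stability of convex functionals on weighted Bergman spaces with applications, arXiv:2508.01939.

\bibitem{NRT1} F. Nicola, F. Riccardi and P. Tilli, The Wehrl-type entropy conjecture for symmetric $SU(N)$ coherent states: cases of equality and stability, arXiv:2412.10940.

\bibitem{NRT2} F. Nicola, F. Riccardi and P. Tilli, An elementary approach to Wehrl-type entropy bounds in quantitative form, arXiv:2512.04245.

\bibitem{NT} F. Nicola and P. Tilli, The Faber--Krahn inequality for the short-time Fourier transform, Invent. Math. \textbf{230} (2022), 1--30.

\bibitem{Oss} R. Osserman, The isoperimetric inequality, Bull. Amer. Math. Soc. \textbf{84} (1978), 1182--1238.

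\bibitem{RT} J. P. G. Ramos and P. Tilli, A Faber--Krahn inequality for wavelet transforms, Bull. Lond. Math. Soc. \textbf{55} (2023), 2018--2034.

\bibitem{Zel} D. Zelent, Stability of concentration in the Paley--Wiener space, arXiv:2610.01299.

\end{thebibliography}

\end{document}
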